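\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\qn}[1]{{[#1]_q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Normal Forms of the Adin--Roichman Matrices}
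\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Adin--Roichman matrices convert distributions of descent sets into character values of the symmetric group. Their determinants and eigenvalues are known. We determine their Smith normal forms, by diagonalizing the Hecke algebra analogues $A_n(q)$ and $B_n(q)$ under equivalence over $\ZZ[q]$. We also express the Jordan form of $A_n(q)$ through Betti numbers of flag varieties, for every positive $q\ne1$ which is rational or transcendental. For $q=1$ the same formula holds at each eigenvalue that avoids an explicit arithmetic coincidence. It holds in full for $n\le12$, and fails for $n=13$.
\end{abstract}

\keywords{Walsh-Hadamard matrices, Smith normal form, Jordan normal form, character formulas, descents}

\maketitle

\section{Introduction}

\subsection{Overview}

Adin and Roichman~\cite{AR} showed that a large family of character formulas for the symmetric group $S_{n+1}$ is governed by a single matrix $A_n$ of order $2^n$. They computed the determinants of $A_n$ and of a companion matrix $B_n$~\cite[Theorem 1.2]{AR}, and deduced that these formulas can be inverted. Alon~\cite{Alon} refined the determinants to characteristic polynomials, and a hyperoctahedral version of the theory was developed in~\cite{AAER}.

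Here we study the complete invariants of $A_n$ under integral equivalence and under similarity. The Smith form refines the determinant, and identifies the integer vectors for which the inverted character formula has integer values. The Jordan form refines Alon's theorem, and accounts for the non-diagonalizability noticed, without proof, in~\cite[\S6.3]{AR}. To our knowledge neither form has been described before.

\subsection{Outline and main results}

Section~\ref{s.prelim} collects background. Section~\ref{s.smith} treats the Smith form, and Sections~\ref{s.words}--\ref{s.one}, which do not depend on it, treat the Jordan form. We work with a $q$-analogue throughout.

\begin{defn}\label{d.AB}
Let $A_0(q)=B_0(q)=(1)$ and, for $n\ge1$,
\[
A_n(q)=\begin{pmatrix}A_{n-1}(q)&A_{n-1}(q)\\ qA_{n-1}(q)&-B_{n-1}(q)\end{pmatrix},\qquad
B_n(q)=\begin{pmatrix}A_{n-1}(q)&A_{n-1}(q)\\ 0&-B_{n-1}(q)\end{pmatrix}.
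\]
\end{defn}

The matrices of~\cite{AR} are $A_n=A_n(1)$ and $B_n=B_n(1)$. The entries of $A_n(q)$ are the weights in Roichman's rule for Hecke algebra characters~\cite{Ro,Ram}. Write $\qn{m}=1+q+\dots+q^{m-1}$ and $\qn{m}!=\qn{1}\cdots\qn{m}$.

\subsubsection{The Smith form}

Cut a composition $\mu$ just before each part larger than $1$, and call the resulting nonempty segments its {\em pieces}. If they have $k_1,\dots,k_r$ parts, let
\[
d_\mu(q):=\qn{k_1}!\cdots\qn{k_r}!.
\]
For example, $\mu=(1,1\,|\,3,1,1\,|\,2\,|\,4,1)$ has $d_\mu(1)=2!\,3!\,1!\,2!$.

\begin{theorem}\label{main1}
For every $n\ge0$ there are matrices $P,Q\in GL_{2^n}(\ZZ[q])$ such that
\[
P\,A_n(q)\,Q=\diag\bigl(d_\mu(q):\ \mu\text{ a composition of }n+1\bigr).
\]
The same holds for $B_n(q)$, with $\mu$ running over the compositions of $0,1,\dots,n$.
\end{theorem}

Thus the cokernel of $A_n$ is $\bigoplus_\mu\ZZ/d_\mu(1)\ZZ$. For instance, the invariant factors of $A_3$ are $1,1,1,2,2,2,6,24$. Theorem~\ref{main1} is a noncommutative counterpart of the Smith form of the character table of $S_n$, due to Bessenrodt, Olsson and Stanley~\cite{BOS}.

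\subsubsection{The Jordan form}

Now let $q>0$ be real. For a partition $\la$ with $\ell(\la)$ parts, $m_j$ of them equal to $j$, set
\[
\pi_\la:=\prod_i\qn{\la_i+1},\qquad D_\la:=\sum_{i<j}m_im_j,\qquad
\sum_i b_i(\la)t^i:=\frac{[\ell(\la)]_t!}{\prod_j[m_j]_t!}.
\]

\begin{defn}
Let $\JJ_\la(\theta)$ be the Jordan matrix with eigenvalue $\theta$ which has $b_i(\la)-b_{i-1}(\la)$ blocks of size $D_\la-2i+1$, for each $0\le i\le D_\la/2$. Let
\[
\JJ_n(q):=\bigoplus_{\la\vdash n}\JJ_\la(\sqrt{\pi_\la})\oplus\JJ_\la(-\sqrt{\pi_\la}).
\]
A number $\pi$ is {\em resonant} if $\pi=\pi_\la=\pi_\nu$ for some $\la,\nu\vdash n$ with $\ell(\nu)\ge\ell(\la)+2$.
\end{defn}

\begin{theorem}\label{main2}
Let $n\ge1$ and $q>0$.
\begin{itemize}
\item[$(i)$] $A_n(q)$ and $\JJ_n(q)$ have the same characteristic polynomial, and
\[
\rank(A_n(q)-\theta)^s\ge\rank(\JJ_n(q)-\theta)^s\qquad(\theta\in\CC,\ s\ge1).
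\]
\item[$(ii)$] If $\theta^2$ is not resonant then $A_n(q)$ and $\JJ_n(q)$ have the same Jordan blocks with eigenvalue $\theta$.
\item[$(iii)$] If $q$ is transcendental, or rational and different from $1$, then $\JJ_n(q)$ is the Jordan form of $A_n(q)$.
\end{itemize}
\end{theorem}

For $q=1$, the equality of characteristic polynomials is Alon's theorem. As an example of $(ii)$, the partition $(3,2,1)$ gives $A_6$ blocks of sizes $4$ and $2$ at each of $\pm\sqrt{24}$. Part $(i)$ implies that $A_n$ always has a block of size greater than $n^2/8$ (Corollary~\ref{c.large}).

It is natural to expect that $(iii)$ extends to $q=1$. This is false, so the hypothesis in $(ii)$ cannot be dropped.

\begin{theorem}\label{main3}
$\JJ_n(1)$ is the Jordan form of $A_n$ for $1\le n\le12$, but not for $n=13$.
\end{theorem}

We do not determine the blocks at a general resonant eigenvalue; there we have only the bound $(i)$. For $B_n(q)$ we obtain the Jordan form only for the values of $q$ in Corollary~\ref{c.B}.

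\tableofcontents

\section{Preliminaries and notation}\label{s.prelim}

\subsection{Compositions and matrix entries}

Let $[n]=\{1,\dots,n\}$. For a composition $\mu\models n+1$, let $I(\mu)$ be the set of elements of $[n]$ which are not partial sums of $\mu$. The {\em runs} of a set of integers are its maximal intervals.

Index the rows and columns of $A_n(q)$ by the subsets of $[n]$, the second half consisting of those that contain $n$, and so on recursively. By induction $A_n(q)_{I,J}=q^{|I\setminus J|}(A_n)_{I,J}$, and likewise for $B_n(q)$. Hence~\cite[Lemma 4.6]{AR} gives
\begin{equation}\label{e.entries}
A_n(q)_{I,J}=
\begin{cases}
(-1)^{|I\cap J|}q^{|I\setminus J|},&\text{if $J$ meets each run of $I$ in a prefix;}\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
A prefix may be empty.

\subsection{Filtrations and products}

\begin{fact}\label{f.rank}
Let $f$ be an endomorphism of a finite-dimensional space $U$, preserving a subspace $U_0$. Then
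\[
\rank(f|U)\ge\rank(f|U_0)+\rank(f|U/U_0),
\]
with equality if and only if $\ker(f|U)\to\ker(f|U/U_0)$ is onto. Indeed, the kernel of this map is $\ker(f|U_0)$.
\end{fact}

\begin{fact}\label{f.cox}\cite[Ch.~V, \S6.1, Lemma 1]{Bou}
Let $g_1,\dots,g_r$ be elements of a group, with $g_ig_j=g_jg_i$ whenever $|i-j|\ge2$. Then their products, taken in all $r!$ orders, are conjugate in the subgroup that they generate.
\end{fact}

\subsection{Flag varieties}

Let $\la$ have $k$ parts, with multiplicities $m_j$. Let $\HH_\la$ be the commutative graded $\CC$-algebra with generators $c_{j,a}$ of degree $a$ $(1\le a\le m_j)$ and relations
\[
\prod_jQ_j(t)=t^k,\qquad\text{where }Q_j(t):=t^{m_j}+\sum_ac_{j,a}t^{m_j-a}.
\]
Up to halving of degrees, this is the cohomology ring of the variety of flags in $\CC^k$ whose successive quotients have dimensions $m_1,m_2,\dots$, and the $c_{j,a}$ are the Chern classes of these quotients~\cite{Borel}. Its Hilbert series is $\sum b_i(\la)t^i$, and its top degree is $D_\la$. By Poincar\'e duality it is a Gorenstein local ring, so it is the injective hull of its simple module.

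\begin{lemma}\label{l.lefschetz}
Let $w_1>w_2>\cdots$ be real and $\eta=\sum_jw_jc_{j,1}$. If $N\in\HH_\la$ is the sum of $\eta$ and terms of degree at least $2$, then multiplication by $N$ has Jordan form $\JJ_\la(0)$.
\end{lemma}

\begin{proof}
The class $-\eta$ is a positive combination of all the Pl\"ucker hyperplane classes, hence a K\"ahler class. By the hard Lefschetz theorem~\cite[Ch.~0, \S7]{GH}, $\HH_\la$ has a homogeneous basis made of $\eta$-strings centered at degree $D_\la/2$. This proves the claim for $N=\eta$.

The lowest term of an element of $\ker N^s$ lies in $\ker\eta^s$, so $\dim\ker N^s\le\dim\ker\eta^s$. Conversely, $N^s$ maps degrees $\ge i$ into degrees $\ge i+s$, so $\dim\ker N^s\ge b_i+\dots+b_{i+s-1}$. For $i=\lfloor(D_\la-s+1)/2\rfloor$, a string of length $r$ contributes $\min(r,s)$ to this sum, which therefore equals $\dim\ker\eta^s$.
\end{proof}

\section{The Smith form}\label{s.smith}

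We shall find unimodular row operations which make row $\mu$ of $A_n(q)$ divisible by $d_\mu(q)$, and then compare determinants.

\subsection{Noncommutative power sums}

In the free algebra $\ZZ[q]\langle h_1,h_2,\dots\rangle$ let $h(t)=1+\sum_{m\ge1}h_mt^m$, with $t$ central. Let $\partial t^m=\qn{m}t^{m-1}$, so that $\partial(fg)=f\cdot\partial g+\partial f\cdot g(qt)$. Define
\[
\psi(t)=\sum_{m\ge1}\psi_mt^{m-1}:=h(t)^{-1}\partial h(t).
\]
For $q=1$ the $\psi_m$ are the power sums of the first kind of~\cite{GKLLRT}; for the $q$-analogue see~\cite{KLT}. Write $h_\mu=h_{\mu_1}h_{\mu_2}\cdots$, and similarly $\psi_\mu$. Expanding $h(t)^{-1}$ gives
\begin{equation}\label{e.psi}
\psi_m=\sum_{\kappa\models m}(-1)^{\ell(\kappa)-1}\qn{\kappa_{\rm last}}\,h_\kappa .
\end{equation}
Let $\Psi$ be the matrix whose rows express the $\psi_\la$ in terms of the $h_\mu$ $(\la,\mu\models n+1)$. It is triangular, with diagonal entries $\prod_i\qn{\la_i}$.

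\begin{lemma}\label{l.psi}
$\Psi$ is obtained from $A_n(q)$ by unimodular column operations, row $\la$ corresponding to row $I(\la)$.
\end{lemma}

\begin{proof}
Let $I=I(\la)$ and $J=[n]\setminus I(\mu)$. We show that
\[
\Psi_{\la,\mu}=\sum_{K\supseteq J}(-1)^{|K\setminus J|}A_n(q)_{I,K}.
\]
By~\eqref{e.entries}, the sum factors over the elements outside $I$ and the runs of $I$. An element $i\notin I$ contributes $1$ if $i\in J$, and $0$ otherwise. So both sides vanish unless $\mu$ refines $\la$. In that case a part $m$ of $\la$, subdivided in $\mu$ as $\kappa$, contributes
\[
\sum_{j=m-\kappa_{\rm last}}^{m-1}(-1)^{j-\ell(\kappa)+1}(-1)^jq^{m-1-j}=(-1)^{\ell(\kappa)-1}\qn{\kappa_{\rm last}},
\]
where $j$ is the length of the prefix. This agrees with~\eqref{e.psi}.
\end{proof}

Consider next the series
\[
Y_k(t)=\sum_{j\ge0}Y_{k,j}t^j:=h(t)^{-1}\partial^kh(t)\qquad(k\ge1),
\]
which are $q$-analogues of the noncommutative Bell polynomials~\cite{SR}. Order the compositions of each size first by number of parts, and then lexicographically.

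\begin{lemma}\label{l.bell}
\
\begin{itemize}
\item[$(i)$] $Y_{k,j}$ is divisible by $\qn{k}!$ in $\ZZ[q]\langle h_1,h_2,\dots\rangle$.
\item[$(ii)$] $Y_{k,j}$ is the sum of $\psi_{(j+1,1^{k-1})}$ and a $\ZZ[q]$-combination of elements $\psi_\kappa$ with $\kappa<(j+1,1^{k-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ holds because $\partial^kt^m=\qn{k}!\binom{m}{k}_qt^{m-k}$. Applying $\partial$ to $\partial^kh=hY_k$ gives $Y_{k+1}(t)=\partial Y_k(t)+\psi(t)Y_k(qt)$. Hence $Y_k(t)$ is $\psi(t)\psi(qt)\cdots\psi(q^{k-1}t)$ plus terms with fewer than $k$ factors $\psi_m$. Taking the coefficient of $t^j$ gives $(ii)$.
\end{proof}

\subsection{A proof of Theorem~\ref{main1}}

Each piece of $\mu\models n+1$ has the form $(j+1,1^{k-1})$. Let $Y_\mu$ be the ordered product of the corresponding elements $Y_{k,j}$. Our order is compatible with concatenation, so Lemma~\ref{l.bell}$(ii)$ gives $Y_\mu=\sum_\la P_{\mu,\la}\psi_\la$ for a unitriangular matrix $P$ over $\ZZ[q]$. By Lemma~\ref{l.bell}$(i)$,
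\begin{equation}\label{e.PZ}
P\Psi=\diag(d_\mu(q))\cdot Z
\end{equation}
for a matrix $Z$ over $\ZZ[q]$. In view of Lemma~\ref{l.psi} it suffices to show that $\det Z=1$, namely that
\[
\prod_{\mu\models n+1}d_\mu(q)=\prod_{\mu\models n+1}\prod_i\qn{\mu_i}.
\]
Fix $s\ge2$. The factors $\qn{s}$ on the left correspond to compositions with a marked piece having at least $s$ parts. Write such a composition as $(\alpha^+,1^{s-1},\beta)$, where $\alpha^+$ ends with the first part of the marked piece. The only constraint is that either $\alpha^+=(1)$ or the last part of $\alpha^+$ exceeds $1$. Subtracting $1$ from this last part yields an arbitrary, possibly empty, composition $\alpha$. Thus $(\alpha^+,1^{s-1},\beta)\mapsto(\alpha,s,\beta)$ is a bijection onto the compositions of $n+1$ with a marked part equal to $s$. These index the factors $\qn{s}$ on the right.

Finally, a block column operation turns $B_n(q)$ into $A_{n-1}(q)\oplus(-B_{n-1}(q))$, and the claim for $B_n(q)$ follows by induction. \qed

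\subsection{Congruences and modular rank}

The character formula of~\cite[Observation 7.1]{AR} reads $\chi=A_nv$, where $v$ counts objects by descent set and $\chi$ lists the character values. We can now say exactly when its solution is integral. In this subsection $q=1$.

\begin{corollary}
\
\begin{itemize}
\item[$(i)$] An integer vector $(\chi_\la)_{\la\models n+1}$ lies in $A_n\ZZ^{2^n}$ if and only if $d_\mu(1)$ divides $\sum_\la P_{\mu,\la}\chi_\la$ for every $\mu\models n+1$.
\item[$(ii)$] The rank of $A_n$ modulo a prime $p$ is the number of compositions of $n+1$ with no part divisible by $p$.
\end{itemize}
\end{corollary}

\begin{proof}
Part $(i)$ follows from~\eqref{e.PZ}. The rank in $(ii)$ counts the compositions all of whose pieces have fewer than $p$ parts. Their generating function is
\[
\frac{1-t^p}{1-t}\left(1-\frac{t^2(1-t^{p-1})}{(1-t)^2}\right)^{-1}
=\left(1-\frac{t}{1-t}+\frac{t^p}{1-t^p}\right)^{-1}.\qedhere
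\]
\end{proof}

\begin{example}
For $n=2$ the conditions in $(i)$ are
\[
2\mid\chi_{21}+\chi_{12},\qquad 6\mid\chi_{111}+\chi_{21}+2\chi_{12}+2\chi_3.
\]
\end{example}

\section{Words and commuting operators}\label{s.words}

From now on $q>0$ is real and $n\ge1$.

\subsection{A change of basis}

We begin with Alon's change of basis~\cite{Alon}, and compute all the entries of the resulting matrix. Identify the standard basis vector indexed by $J$ with the product $w_n\cdots w_1\in\CC\langle x,y\rangle$, where $w_i=x$ if $i\in J$ and $w_i=x+y$ otherwise. Then $A=\bigoplus A_n(q)$ and $\Delta=\bigoplus(A_n(q)-B_n(q))$ act on $\CC\langle x,y\rangle$. Definition~\ref{d.AB} becomes $A1=1$, $\Delta1=0$ and
\begin{align*}
A(xw)&=yAw+x\Delta w,& \Delta(xw)&=0,\\
A(yw)&=x\bigl((1+q)A-\Delta\bigr)w,& \Delta(yw)&=qxAw.
\end{align*}
If $w$ is empty or starts with $x$, induction on $m\ge0$ gives
\begin{equation}\label{e.A}
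\begin{gathered}
A(y^mw)=\qn{m+1}x^mAw,\qquad \Delta(y^mw)=q\qn{m}x^mAw,\\
A(xy^mw)=\bigl(\qn{m+1}y+q\qn{m}x\bigr)x^mAw.
\end{gathered}
\end{equation}

\begin{defn}
A {\em run} of a word is a maximal segment of equal letters. When a run of length $m$ {\em fires} there are two outcomes. With weight $\qn{m+1}$ nothing changes. With weight $q\qn{m}$ the run {\em takes} the letter immediately to its left, converting it to its own letter. The second outcome is omitted for the leftmost run. Let $T_x$ (respectively, $T_y$) be the linear operator which fires all the runs of $x$ (respectively, of $y$), simultaneously and independently.
\end{defn}

By~\eqref{e.A}, $A$ is $T_y$ followed by the interchange of $x$ and $y$. Hence $A^2=T_xT_y$. Let $W$ be the span of the words of length $n$ which end with $y$, and let
\[
G:=T_xT_y|_W.
\]
We identify these words with compositions of $n$, by reading run lengths from left to right. Let $F_k\subseteq W$ be spanned by the words with at most $k$ runs, and let $W_k=F_k/F_{k-1}$.

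Taking a letter either reduces the number of runs, or preserves it and makes the composition lexicographically smaller. So $G$ preserves each $F_k$ and is triangular, with nonzero diagonal entries $\prod_i\qn{\mu_i+1}$. Since $A$ changes the last letter of every word, $A_n(q)$ is similar to $\left(\begin{smallmatrix}0&G\\1&0\end{smallmatrix}\right)$. We conclude:

\begin{observation}\label{o.G}
The Jordan form of $A_n(q)$ arises from that of $G$ on replacing each block, with eigenvalue $\pi$, by two blocks of the same size with eigenvalues $\pm\sqrt\pi$.
\end{observation}

\subsection{The Yang--Baxter equation}

Set
\[
\alpha_m(u)=\qn{m}+q^mu,\qquad\beta_m(u)=\qn{m}-u,\qquad\zeta(u)=1+(q-1)u.
\]
Define a $2\times2$ matrix $L(u)$ of operators on $\CC[x]$, and likewise on $\CC[y]$, by
\[
L(u)x^m=\begin{pmatrix}\alpha_m(u)x^m&\zeta(u)\qn{m}x^{m-1}\\ \qn{m}x^{m+1}&\beta_m(u)x^m\end{pmatrix}.
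\]
Up to normalization and a change of variable, these are the higher spin six-vertex weights of~\cite[Definition 2.1]{Bor} at $s=1$, and the next lemma is a form of~\cite[Proposition 2.5]{Bor}. Let $L(u)\otimes L(v)$ be the $4\times4$ matrix with entry $L_{ij}(u)L_{kl}(v)$ in row $ik$ and column $jl$, in the order $11,12,21,22$.

\begin{lemma}\label{l.YB}
With $\delta=u-v$ and $\rho=1+qu-v$, we have
\begin{equation}\label{e.YB}
R\cdot\bigl(L(u)\otimes L(v)\bigr)=\bigl(L(v)\otimes L(u)\bigr)\cdot R,
\end{equation}
where
\[
R=R(u,v):=\begin{pmatrix}\rho&0&0&0\\0&\zeta(v)&q\delta&0\\0&\delta&\zeta(u)&0\\0&0&0&\rho\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Apply both sides to a monomial. The four corner entries clearly agree. The other eight border entries reduce to the identities
\begin{align*}
\rho\,\alpha_m(u)&=\zeta(u)\alpha_m(v)+\delta\alpha_{m+1}(u),&
\rho\,\alpha_{m+1}(v)&=q\delta\alpha_m(v)+\zeta(v)\alpha_{m+1}(u),\\
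\rho\,\beta_m(v)&=\zeta(v)\beta_m(u)+\delta\beta_{m+1}(v),&
\rho\,\beta_{m+1}(u)&=q\delta\beta_m(u)+\zeta(u)\beta_{m+1}(v),
\end{align*}
and the four central entries reduce to
\[
\alpha_m(u)\beta_m(v)-\alpha_m(v)\beta_m(u)=\delta\qn{m}\bigl(\qn{m+1}-q\qn{m-1}\bigr).
\]
All five follow by expansion.
\end{proof}

For a word $w$ with runs $w_1,\dots,w_k$ (from left to right) and $u\ne0$, let
\[
\TT(u)w:=u^{-k}\bigl((L(u)w_1)\cdots(L(u)w_k)\bigr)_{11},
\]
the product being taken in $2\times2$ matrices over $\CC\langle x,y\rangle$. These operators preserve $W$ and each $F_k$.

\begin{lemma}\label{l.commute}
The operators $\TT(u)$ commute with each other.
\end{lemma}

\begin{proof}
Let $\sigma=\diag(1,-1)$. Direct multiplication gives $L(u)1=u\sigma$ and $(L(u)x^m)\sigma(L(u)x)=uL(u)x^{m+1}$. So there is an algebra homomorphism $\LL(u)$, from $\CC\langle x,y\rangle$ to $2\times2$ matrices over it, such that
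\[
x^m\mapsto u^{-1}(L(u)x^m)\sigma,\qquad y^m\mapsto u^{-1}\sigma(L(u)y^m)\qquad(m\ge0).
\]
The factors $\sigma$ between runs cancel, so $\LL_{11}(u)=\TT(u)$. Since $\sigma\otimes\sigma$ commutes with $R$, relation~\eqref{e.YB} holds for $\LL$ on the letters $x$ and $y$. Both $\LL(u)\otimes\LL(v)$ and $\LL(v)\otimes\LL(u)$ are algebra homomorphisms into $4\times4$ matrices, so it holds on all words. Its upper left entry gives the claim.
\end{proof}

\subsection{Two orders of firing}\label{ss.sweep}

Conjugation by $\diag(1,q)$ turns $L(1)x^m$ into
\[
\begin{pmatrix}\qn{m+1}x^m&\qn{m}x^{m-1}\\ q\qn{m}x^{m+1}&q\qn{m-1}x^m\end{pmatrix}.
\]
The first column lists the outcomes of firing a run of length $m$. The second lists them for the same run after it has lost a letter to its right neighbor. Therefore $\TT(1)$ is a {\em sweep}: the original runs of a word fire one at a time, from right to left, and an emptied run does nothing.

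When an interior run is emptied its two neighbors unite; call this a {\em join}. In the sweep, the left one of the two still fires afterwards, as a separate run.

Number the runs from the right. Let $t_j$ be the operator on $W$ which fires run $j$, and fixes the words with fewer than $j$ runs. It is triangular and invertible.

\begin{lemma}\label{l.two}
$G$ and $\TT(1)$ are similar on $F_k/F_{k-2}$, and also on $W_k$.
\end{lemma}

\begin{proof}
A join lowers the number of runs by two, so all terms containing a join vanish in these quotients. In the remaining terms the runs keep their numbers, and $t_j$ involves only runs $j$ and $j+1$. Hence $t_it_j=t_jt_i$ for $|i-j|\ge2$, while $G=(t_2t_4\cdots)(t_1t_3\cdots)$ and $\TT(1)=t_k\cdots t_1$. Apply Fact~\ref{f.cox}.
\end{proof}

\section{Jordan blocks and flag varieties}\label{s.jordan}

We now identify the joint generalized eigenspaces of the operators $\TT(u)$ with the rings $\HH_\la$. Related phenomena are known: Schubert calculus appears in the Jordan structure of singular Gelfand--Tsetlin modules~\cite{FGRZ}, and Gaussian binomial coefficients in that of the eclectic spin chain~\cite{ACS}.

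\subsection{A fixed number of runs}

The entries of $L(u)$ act on $V:=\CC[x]/\CC$, which has basis $x,x^2,\dots$. Let $L_i(u)$ act on factor $i$ of $V^{\otimes k}$, and let $\sT_k(u)$ and $\sC_k(u)$ be the $(1,1)$ and $(2,1)$ entries of $L_1(u)\cdots L_k(u)$. This product again satisfies~\eqref{e.YB}. Explicitly, with $x^0=0$,
\begin{equation}\label{e.rec}
\begin{aligned}
\sT_k(u)(x^m\otimes w)&=\alpha_m(u)\,x^m\otimes\sT_{k-1}(u)w+\zeta(u)\qn{m}\,x^{m-1}\otimes\sC_{k-1}(u)w,\\
\sC_k(u)(x^m\otimes w)&=\qn{m}\,x^{m+1}\otimes\sT_{k-1}(u)w+\beta_m(u)\,x^m\otimes\sC_{k-1}(u)w.
\end{aligned}
\end{equation}
The map $\mu\mapsto x^{\mu_1}\otimes\dots\otimes x^{\mu_k}$ identifies $W_k$ with the degree $n$ part of $V^{\otimes k}$, and $\TT(u)$ with $u^{-k}\sT_k(u)$.

The operator $\sT_k(u)$ is triangular, with diagonal entries $\prod_i\alpha_{\mu_i}(u)$. The root of $\alpha_m$ is $-\gamma_m$, where $\gamma_m=q^{-1}+\dots+q^{-m}$, and these roots are distinct. So the joint generalized eigenspaces $V_\la\subseteq V^{\otimes k}$ of the $\sT_k(u)$ are indexed by the partitions $\la$ with $k$ parts. The dimension of $V_\la$ is the number of rearrangements of $\la$, which is $\dim\HH_\la$.

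For a homogeneous $w\in V^{\otimes k}$, let $\varepsilon(w)$ be the coefficient of $x\otimes\dots\otimes x\otimes x^r$ in $w$, where $r=\deg w-k+1$.

\begin{lemma}\label{l.eigen}
Every homogeneous joint eigenvector $e\ne0$ of the operators $\sT_k(u)$ has $\varepsilon(e)\ne0$.
\end{lemma}

\begin{proof}
By~\eqref{e.rec}, $\varepsilon(\sC_k(u)w)=(1-u)^{k-1}\qn{r}\,\varepsilon(w)$.

Use induction on $k$, the case $k=1$ being trivial. Write $e=\sum_mx^m\otimes e_m$, and let $\Lambda(u)$ be the eigenvalue. Then
\[
\Lambda(u)e_m=\alpha_m(u)\sT_{k-1}(u)e_m+\zeta(u)\qn{m+1}\sC_{k-1}(u)e_{m+1}.
\]
The last nonzero $e_m$ is therefore a joint eigenvector, and has $\varepsilon(e_m)\ne0$. For any $m\ge1$, substitute $u=-\gamma_m$. Then $\alpha_m(u)=0$, $\zeta(u)=q^{-m}$ and $1-u>0$, so $\varepsilon(e_{m+1})\ne0$ implies $\varepsilon(e_m)\ne0$. Thus $\varepsilon(e)=\varepsilon(e_1)\ne0$.
\end{proof}

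\begin{proposition}\label{p.flag}
$V_\la$ is a free $\HH_\la$-module of rank one, on which $\sT_k(u)$ acts as $\prod_jQ_j(\alpha_j(u))$. The Jordan form of $\sT_k(1)$ on $V_\la$ is $\JJ_\la(\pi_\la)$.
\end{proposition}

\begin{proof}
We first deform the operators. Over $\OO=\CC[[z_1,\dots,z_k]]$ let $\kappa_i=1-(q-1)z_i$ and $u_i=(u+z_i)/\kappa_i$, and define $v_i$ similarly. Then
\[
R(u_i,v_i)=\kappa_i^{-1}R(u,v),\qquad\kappa_i\alpha_m(u_i)=\alpha_m(u)+z_i.
\]
Hence the product $\prod_i\kappa_iL_i(u_i)$ satisfies~\eqref{e.YB}. Its $(1,1)$ entries $\widehat\sT(u)$ form a commuting triangular family on $\OO\otimes W_k$, with diagonal entries $\prod_i(\alpha_{\mu_i}(u)+z_i)$.

Let $\RR$ be the $\OO$-algebra generated by the coefficients of the polynomial $\widehat\sT(u)$. It is commutative, and $\widehat\sT(1)$ has distinct eigenvalues, so an element of $\RR$ is determined by its diagonal. Being finite over $\OO$, the algebra $\RR$ is a product of complete local rings. Its maximal ideals come from evaluating a diagonal entry at $z=0$, so there is one factor $\RR_\la$ for each $\la$. At $z=0$ the idempotent of $\RR_\la$ becomes the projection onto $V_\la$.

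Over $\RR_\la$ the polynomial $q^{-n}\widehat\sT(u)$ is monic, and reduces to $\prod_j(u+\gamma_j)^{m_j}$ modulo the maximal ideal. By Hensel's lemma,
\[
\widehat\sT(u)=\prod_j\widehat Q_j(\alpha_j(u))
\]
for monic polynomials $\widehat Q_j(t)\in\RR_\la[t]$ which reduce to $t^{m_j}$. By uniqueness of such factorizations over $\OO$, the diagonal entry of $\widehat Q_j(t)$ at a rearrangement $\mu$ of $\la$ is $\prod_{i:\,\mu_i=j}(t+z_i)$. It follows that $\prod_j\widehat Q_j(t)=\prod_i(t+z_i)$. Setting $z=0$ makes $V_\la$ an $\HH_\la$-module, with $\sT_k(u)$ acting as stated.

The socle of this module consists of joint eigenvectors, so by Lemma~\ref{l.eigen} it is one-dimensional. Therefore $V_\la$ embeds in the injective hull $\HH_\la$ of the simple module. The dimensions agree, so $V_\la\cong\HH_\la$.

Finally, $\sT_k(1)$ acts as
\[
\prod_jQ_j(\qn{j+1})=\pi_\la\Bigl(1+\sum_j\frac{c_{j,1}}{\qn{j+1}}+\text{terms of higher degree}\Bigr).
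\]
The numbers $1/\qn{j+1}$ decrease strictly, so Lemma~\ref{l.lefschetz} applies.
\end{proof}

\subsection{Coinciding eigenvalues}

\begin{lemma}\label{l.zsig}
Let $q>0$ be transcendental, or rational and different from $1$. If $\pi_\la=\pi_\nu$ for distinct partitions $\la$ and $\nu$, then $q\in\{2,1/2\}$ and $|\la|\ne|\nu|$.
\end{lemma}

\begin{proof}
Cancel the common parts, and let $e-1$ be the largest remaining part. Since $\qn{2}>1$, we have $e\ge3$. For transcendental $q$, the $e$-th cyclotomic polynomial divides only one side, a contradiction.

Let $q^{\pm1}=a/b$ with coprime $a>b\ge1$. By Zsigmondy's theorem~\cite{Zs}, unless $(a,b,e)=(2,1,6)$ there is a prime dividing $a^e-b^e$ and no $a^i-b^i$ with $1\le i<e$. Its valuation is positive on one side and zero on the other.

In the exceptional case, suppose that $|\la|=|\nu|$. Since $\pi_\la(1/q)=q^{-|\la|}\pi_\la(q)$, we may take $q=2$. Let $a_i$ be the difference between the multiplicities of $i$ in $\la$ and in $\nu$. Then $3^{a_1}7^{a_2}15^{a_3}31^{a_4}63^{a_5}=1$, so $(a_1,\dots,a_5)=a_5(-2,-1,0,0,1)$. But then $|\la|-|\nu|=a_5\ne0$.
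\end{proof}

\subsection{A proof of Theorem~\ref{main2}}

By Observation~\ref{o.G} it suffices to compare $G$ with $\bigoplus_{\la\vdash n}\JJ_\la(\pi_\la)$. By Lemma~\ref{l.two} and Proposition~\ref{p.flag}, the latter is the Jordan form of $G$ on $\bigoplus_kW_k$. Fact~\ref{f.rank} now gives $(i)$.

If $\pi$ is not resonant then, for some $k$, all $\la\vdash n$ with $\pi_\la=\pi$ have $k$ or $k-1$ parts. The blocks of $G$ at $\pi$ can then be computed on $F_k/F_{k-2}$, where $G$ is similar to $\TT(1)$. The functions $\prod_i(\alpha_{\la_i}(u)/u)$ are distinct for distinct partitions. By Lemma~\ref{l.commute}, $F_k/F_{k-2}$ is therefore isomorphic to $W_k\oplus W_{k-1}$ as a module for the operators $\TT(u)$. This gives $(ii)$.

Part $(iii)$ follows from $(ii)$ and Lemma~\ref{l.zsig}. \qed

\begin{corollary}\label{c.large}
For every $q>0$, the matrices $A_n(q)$ and $A_n(q)^2$ have a Jordan block of size at least $\lfloor n^2/8\rfloor+1$. In particular, they are not diagonalizable for $n\ge3$.
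\end{corollary}

\begin{proof}
If $b$ is an integer nearest to $n/4$, then $\la=(2^b,1^{n-2b})$ has $D_\la=b(n-2b)=\lfloor n^2/8\rfloor$. Apply Theorem~\ref{main2}$(i)$. Squaring an invertible matrix preserves the sizes of its blocks.
\end{proof}

\begin{corollary}\label{c.B}
If $q>0$ is transcendental, or rational and not in $\{1/2,1,2\}$, then the Jordan form of $B_n(q)$ is $(1)\oplus(-1)\oplus\JJ_1(q)\oplus\dots\oplus\JJ_{n-1}(q)$.
\end{corollary}

\begin{proof}
$B_n(q)$ is block triangular, with diagonal blocks $(-1)^{n-1-m}A_m(q)$ for $1\le m<n$, together with $(1)$ and $(-1)$. Their spectra are disjoint by Lemma~\ref{l.zsig}, and $\JJ_m(q)$ is similar to its negative.
\end{proof}

\section{The case $q=1$ revisited}\label{s.one}

In this section $q=1$, and we prove Theorem~\ref{main3}.

\subsection{Small values of $n$}

For a product $m=p_1\cdots p_s$ of primes let $r(m)=s-1$ and $c(m)=m-1-\sum_i(p_i-1)$. Both vanish on primes, and their other values for $m\le13$ are
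\[
\begin{array}{c|cccccc}
m&4&6&8&9&10&12\\ \hline
r(m)&1&1&2&1&1&2\\
c(m)&1&2&4&4&4&7
\end{array}
\]
Let $r_\la=\sum_ir(\la_i+1)$ and $c_\la=\sum_ic(\la_i+1)$.

Suppose that $\la,\nu\vdash n\le12$ satisfy $\pi_\la=\pi_\nu$ and $\ell(\nu)\ge\ell(\la)+2$. Then $c_\la=c_\nu$ and $r_\la\ge r_\nu+2$. Hence $c_\nu>0$, so $r_\nu\ge1$ and $r_\la\ge3$. The composite numbers among the $\la_i+1$ must then form one of the multisets
\[
\{4,4,4\},\quad\{4,4,6\},\quad\{4,8\},\quad\{6,8\},\quad\{4,4,4,4\}.
\]
In the first four cases $r_\nu=1$, and $c_\la=3,4,5,6$ respectively. Only $c_\la=4$ is compatible with $r_\nu=1$, and it would force $9$ or $10$ to divide $\pi_\la\in\{96,192\}$. The last case gives $n=12$, $\la=(3^4)$ and $\nu=(7,1^5)$. These are the only partitions of $12$ with $\pi=256$.

By Theorem~\ref{main2}$(ii)$, only this eigenvalue of $G$ remains to be treated. The predicted blocks have sizes $6$ and $1$, and by Theorem~\ref{main2}$(i)$ the only alternative is a single block. The last run of a word never shrinks, so the compositions with last part at least $4$ span a $G$-invariant subspace $W'$. The eigenvalue $256$ occurs on $W'$ and on $F_4$, but not on $W'\cap F_4$. So there are two independent eigenvectors, and Theorem~\ref{main3} holds for $n\le12$.

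\subsection{A computation with four runs}

From now on
\[
n=13,\qquad\la=(5,3,3,2),\qquad\nu=(8,1^5),\qquad\pi_\la=\pi_\nu=288.
\]
Write $\sT=\sT_4$ and $\sC=\sC_4$. By~\eqref{e.YB} the operators $\sC(u)$ commute, and
\begin{equation}\label{e.TC}
(u-v)\sT(u)\sC(v)+\sC(u)\sT(v)=(u-v+1)\sC(v)\sT(u).
\end{equation}
As in the algebraic Bethe ansatz~\cite{Fad}, consider the vectors
\[
\Omega_r(w):=\sC(w)\sC(w-1)\cdots\sC(w-r+1)\,x^{\otimes4}\qquad(w\in\CC).
\]
They satisfy
\begin{align}
(u-w)\sT(u)\Omega_r(w)&=(u+1)^4(u-w+r)\Omega_r(w)-r(w+1)^4\sC(u)\Omega_{r-1}(w-1),\label{e.B1}\\
\sT(w-r)\Omega_r(w)&=(w+1)^4\Omega_r(w-1).\label{e.B2}
\end{align}
Indeed, both are clear for $r=0$. For $r\ge1$, apply~\eqref{e.TC} with $v=w-r+1$ to $\Omega_{r-1}(w)$, and use both identities for $r-1$. This gives~\eqref{e.B1}, and the substitution $u=w-r$ gives~\eqref{e.B2}.

Let $p:V^{\otimes4}\to V_\la$ be the projection along the other joint generalized eigenspaces. Let $\xi$ be the operator on $V^{\otimes4}$ which raises the first exponent of each basis vector by $1$. Expand
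\[
\Omega_7(z-1)=\sum_{i\ge0}\omega_iz^i.
\]

\begin{lemma}\label{l.order}
The vector $p\,\xi\,\sC(1)\omega_i$ is zero for $i\le3$, and generates the $\HH_\la$-module $V_\la$ for $i=4$.
\end{lemma}

\begin{proof}
By~\eqref{e.rec}, $\sT(-1)\xi=\sC(-1)$. Set
\[
Z_1:=\sT(-1)\,\xi\,\sC(1)\Omega_7(z-1)=\sC(-1)\sC(1)\Omega_7(z-1),\qquad Z_2:=\sC(-1)\Omega_8(z).
\]
Identity~\eqref{e.B1}, with $u=\pm1$, gives
\begin{align*}
\sC(1)\sT(-1)\Omega_8(z)&=8(z+1)^3Z_1,\\
(1-z)\sC(-1)\sT(1)\Omega_8(z)&=16(9-z)Z_2-8(z+1)^4Z_1.
\end{align*}
Substituting these into~\eqref{e.TC} with $(u,v)=(1,-1)$, applied to $\Omega_8(z)$, yields the first of the following equalities. The second is another case of~\eqref{e.B1}, and the third is~\eqref{e.B2} used three times.
\begin{align*}
8(z+1)^3(z+2)Z_1&=\bigl(24(9-z)-(1-z)\sT(1)\bigr)Z_2,\\
9(z+2)^3Z_2&=\sT(-1)\Omega_9(z+1),\\
\sT(z-8)\sT(z-9)\sT(z-10)\Omega_9(z+1)&=z^4(z+1)^4(z+2)^4\Omega_9(z-2).
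\end{align*}
The only eigenvalue of $\sT(u)$ on $V_\la$ is $\Lambda(u)=(u+5)(u+3)^2(u+2)$. So $216-\sT(1)$, $\sT(-1)$, $\sT(-8)$, $\sT(-9)$ and $\sT(-10)$ act as units of $\HH_\la$. Applying $p$, we obtain
\[
p\,\xi\,\sC(1)\Omega_7(z-1)=z^4\cdot(\text{a unit of }\HH_\la)\cdot p\,\Omega_9(-2)+O(z^5).
\]

Let $\varphi$ be the composite of $p$ with the map from $V_\la\cong\HH_\la$ onto its simple quotient $\CC$, so that $\varphi\circ\sT(u)=\Lambda(u)\varphi$. It remains to show that $\varphi(\Omega_9(-2))\ne0$. Otherwise, by~\eqref{e.B2}, the polynomial $\varphi(\Omega_9(w))$ vanishes at $w=-2,-3,\dots$, and hence identically. Since $\beta_m(m)=0$, recursion~\eqref{e.rec} shows that $\Omega_9(9)$ is a nonzero multiple of $x^{10}\otimes x^{\otimes3}$. So $\varphi$ would vanish on this basis vector.

Give $V$ the bilinear form $\langle x^m,x^{m'}\rangle=m\,\delta_{m,m'}$. The adjoint of $L_{ij}(u)$ is $L_{ji}(u)$, so the adjoint of $\sT(u)$ is its conjugate by the reversal of the tensor factors. Hence $\varphi$ is the pairing with the reversal of a joint eigenvector of degree $13$. By Lemma~\ref{l.eigen}, $\varphi(x^{10}\otimes x^{\otimes3})\ne0$, a contradiction.
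\end{proof}

Let $E$ be the span of $\omega_0,\dots,\omega_3$, and define
\[
g:=x\otimes x\otimes\omega_4+\sum_{j=2}^8a_j\;x\otimes x^j\otimes\Omega_{8-j}(-j)\ \in W_6,
\]
where $a_2=7/2$ and $(j+1)a_{j+1}=(8-j)(j-1)^4a_j$.

\begin{lemma}\label{l.g}
We have $g\in V_\nu$. The vector $(\sT_6(1)-288)^ig$ lies in $x\otimes x\otimes E$ for $i\ge1$, and is zero for $i=5$.
\end{lemma}

\begin{proof}
Compare the coefficients of $z^0,\dots,z^4$ in~\eqref{e.B1}, with $(r,w)=(7,z-1)$. For $i\le3$ we get $\sT(u)\omega_i\equiv(u+1)^3(u+8)\omega_i$ modulo $\omega_0,\dots,\omega_{i-1}$, and then
\[
(u+1)\sT(u)\omega_4+7\sC(u)\Omega_6(-2)\equiv(u+1)^4(u+8)\omega_4\pmod E.
\]
For $2\le j\le8$, identity~\eqref{e.B1} with $(r,w)=(8-j,-j)$ reads
\begin{multline*}
(u+j)\sT(u)\Omega_{8-j}(-j)+(8-j)(j-1)^4\sC(u)\Omega_{7-j}(-j-1)\\
=(u+1)^4(u+8)\Omega_{8-j}(-j).
\end{multline*}
By~\eqref{e.rec}, the operator $\sT_6(u)-(u+1)^5(u+8)$ therefore maps $g$ into $x\otimes x\otimes E$. It also preserves this space, and its fourth power vanishes there.
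\end{proof}

\subsection{The case $n=13$}

Let $F'$ be spanned by $F_5$ and the compositions with six parts whose first part is $1$. Let $F''$ be spanned by $F_3$ and the compositions with four parts whose first part is $1$. The first part cannot grow unless the number of runs drops, so both spaces are invariant under $T_x$, $T_y$, $t_j$ and $\TT(u)$. Set
\[
U:=F'/F'',\qquad U_0:=F_5/F''.
\]
Define $\Theta:U\to U_0$ to be zero on $U_0$ and, for $w\in V^{\otimes4}$,
\[
\Theta(x\otimes x^m\otimes w):=
\begin{cases}
\xi\,\sC(1)w\in F_4/F'',&\text{if $m=1$;}\\
0,&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{l.three}
On $U$, the operator $G$ is conjugate to $\TT(1)-\Theta$ by an automorphism which preserves $U_0$.
\end{lemma}

\begin{proof}
Number the runs from the right, as in Subsection~\ref{ss.sweep}. The only join that survives in $U$ occurs in a word with six runs, when run $4$ takes the single letter of run $5$ and unites with run $6$. Any other join leads into $F''$. It follows that, on $U$, the operators $t_i$ and $t_j$ commute whenever $|i-j|\ge2$ and $\{i,j\}\ne\{4,6\}$. Also $T_y=t_5t_3t_1$ and $T_x=(t_4t_6)t_2$, with $t_6$ acting before $t_4$.

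Apply Fact~\ref{f.cox} to $t_1,t_2,t_3,t_4t_6,t_5$. It shows that $G$ is conjugate to $t_5t_4t_6t_3t_2t_1=t_5t_4t_3t_2t_1t_6$, and hence to $t_6t_5\cdots t_1$. The conjugating elements lie in the group generated by the $t_j$, which preserves $U_0$.

The terms of $t_6\cdots t_1$ without a join agree with those of the sweep $\TT(1)$. The terms with a join add up to $\Theta$, since $t_5$ and $t_6$ fix words with four runs. In the sweep they add up to $2\Theta$, since run $6$, of length $1$, still fires. Thus $t_6\cdots t_1=\TT(1)-\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3} for $n=13$]
Decompose $U$ into joint generalized eigenspaces of the operators $\TT(u)$. Since $\la$ has no part $1$, the projection $p$ kills the invariant subspace $x\otimes V^{\otimes3}$. So the $\la$-component of $U$ is a copy of $V_\la$ inside $F_4/F''$, and $p$ extends to a projection $U\to V_\la$ commuting with all $\TT(u)$. The $\nu$-component of $U$ maps isomorphically onto that of $U/U_0$. Let $\tilde g$ be its element corresponding to $g$.

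Let $N=\TT(1)-288$. By Lemma~\ref{l.g}, $N^5\tilde g=0$. Since $\Theta U\subseteq U_0\subseteq\ker\Theta$, for every $h\in U_0$ we have
\[
(N-\Theta)^5(\tilde g+h)=N^5h-\sum_{i=0}^4N^{4-i}\,\Theta\,N^i\tilde g.
\]
By Lemmas~\ref{l.order} and~\ref{l.g}, $p\,\Theta N^i\tilde g=0$ for $i\ge1$, while $g_0:=p\,\Theta\tilde g$ generates $V_\la$. Hence
\[
p\,(N-\Theta)^5(\tilde g+h)=N^4(Nph-g_0).
\]
The vector $Nph-g_0$ also generates $V_\la$, because $N$ acts there as a nilpotent element of $\HH_\la$. As $D_\la=5$, Proposition~\ref{p.flag} shows that $N^4\ne0$ on $V_\la$. So the last expression is nonzero.

Thus $(N-\Theta)^5$ kills $g\in U/U_0$, but kills no lift of $g$ to $U$. By Lemma~\ref{l.three}, some element of $U/U_0=F'/F_5\subseteq W_6$ has the same property with respect to $(G-288)^5$. All its lifts to $F_6$ lie in $F'$, so none of them is killed by $(G-288)^5$. By Fact~\ref{f.rank},
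\[
\rank(G-288)^5>\sum_k\rank\bigl((G-288)^5\,|\,W_k\bigr).
\]
So $G$ is not similar to $\bigoplus_{\kappa\vdash13}\JJ_\kappa(\pi_\kappa)$. By Observation~\ref{o.G}, $A_{13}$ is not similar to $\JJ_{13}(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAER}
R.\ M.\ Adin, C.\ A.\ Athanasiadis, S.\ Elizalde and Y.\ Roichman,
{\it Character formulas and descents for the hyperoctahedral group},
Adv.\ in Appl.\ Math.~{\bf 87} (2017), 128--169.

\bibitem{AR}
R.\ M.\ Adin and Y.\ Roichman,
{\it Matrices, characters and descents},
Linear Algebra Appl.~{\bf 469} (2015), 381--418; arXiv:1301.1675.

\bibitem{ACS}
C.\ Ahn, L.\ Corcoran and M.\ Staudacher,
{\it Combinatorial solution of the eclectic spin chain},
arXiv:2112.04506.

\bibitem{Alon}
G.\ Alon,
{\it Eigenvalues of the Adin-Roichman matrices},
Linear Algebra Appl.~{\bf 450} (2014), 280--292.

\bibitem{BOS}
C.\ Bessenrodt, J.\ B.\ Olsson and R.\ P.\ Stanley,
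{\it Properties of some character tables related to the symmetric groups},
J.\ Algebraic Combin.~{\bf 21} (2005), 163--177.

\bibitem{Borel}
A.\ Borel,
{\it Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts},
Ann.\ of Math.~{\bf 57} (1953), 115--207.

\bibitem{Bor}
A.\ Borodin,
{\it On a family of symmetric rational functions},
Adv.\ Math.~{\bf 306} (2017), 973--1018; arXiv:1410.0976.

\bibitem{Bou}
N.\ Bourbaki,
Lie groups and Lie algebras, Chapters 4--6,
Springer, Berlin, 2002.

\bibitem{Fad}
L.\ D.\ Faddeev,
{\it How algebraic Bethe ansatz works for integrable model},
arXiv:hep-th/9605187.

\bibitem{FGRZ}
V.\ Futorny, D.\ Grantcharov, L.\ E.\ Ram\'irez and P.\ Zadunaisky,
{\it Gelfand-Tsetlin theory for rational Galois algebras},
arXiv:1801.09316.

\bibitem{GKLLRT}
I.\ M.\ Gelfand, D.\ Krob, A.\ Lascoux, B.\ Leclerc, V.\ S.\ Retakh and J.-Y.\ Thibon,
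{\it Noncommutative symmetric functions},
Adv.\ Math.~{\bf 112} (1995), 218--348.

\bibitem{GH}
P.\ Griffiths and J.\ Harris,
Principles of algebraic geometry,
Wiley, New York, 1978.

\bibitem{KLT}
D.\ Krob, B.\ Leclerc and J.-Y.\ Thibon,
{\it Noncommutative symmetric functions II: Transformations of alphabets},
Internat.\ J.\ Algebra Comput.~{\bf 7} (1997), 181--264.

\bibitem{Ram}
A.\ Ram,
{\it An elementary proof of Roichman's rule for irreducible characters of Iwahori-Hecke algebras of type A},
in: Mathematical essays in honor of Gian-Carlo Rota, Birkh\"auser, Boston, 1998, 335--342.

\bibitem{Ro}
Y.\ Roichman,
{\it A recursive rule for Kazhdan-Lusztig characters},
Adv.\ Math.~{\bf 129} (1997), 24--45.

\bibitem{SR}
R.\ Schimming and S.\ Z.\ Rida,
{\it Noncommutative Bell polynomials},
Internat.\ J.\ Algebra Comput.~{\bf 6} (1996), 635--644.

\bibitem{Zs}
K.\ Zsigmondy,
{\it Zur Theorie der Potenzreste},
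Monatsh.\ Math.\ Phys.~{\bf 3} (1892), 265--284.

\end{thebibliography}
\end{document}
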